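\documentclass[preprint,pre]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{All possible dependences of spatiotemporal regularity on randomness in coupling connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the basin of the spatiotemporal fixed point in a ring of coupled circle maps whose links are rewired with probability $p$. Simulations by Jabeen and Sinha showed that its size $B(p)$ can increase, decrease or be non-monotonic, according to the frequency $\Omega$ of the oscillators. We determine all the curves $B(p)$ that can occur in the limit of large networks. They are exactly the pointwise limits of continuous functions from $[0,1]$ to $[0,1]$. Moreover, one continuous circle map $x+\Omega+h(x)$ produces every one of them as $\Omega$ alone is varied. Any continuous curve can also be approximated, away from $p=0$, by an open set of smooth circle maps of higher degree, including analytic ones.
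\end{abstract}
\maketitle

\section{Introduction}

Small-world networks interpolate between a lattice and a random graph through one parameter, the probability $p$ that a link is rewired \cite{WS}. They are therefore a natural setting in which to ask whether random connections help or hinder collective order. A standard measure of such order is the size of the basin of attraction of the synchronized state \cite{basin}.

Early case studies suggested that dynamical properties vary monotonically with $p$ \cite{mono}. Jabeen and Sinha \cite{JS} found otherwise. In simulations of 200 coupled sine circle maps, the basin of the spatiotemporal fixed point grew with $p$, shrank with $p$, or varied non-monotonically, depending on the frequency of the maps. An optimal window of $p$ was also observed for dynamically rewired logistic maps \cite{PSS}. More recently, basin sizes have been derived analytically for oscillators on regular rings \cite{Groisman}. However, we know of no result that says which dependences on $p$ are possible, or whether their variety survives in large networks. The second question is a real one: we show below that the increasing curve of Ref.~\cite{JS} is a finite-size effect.

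In this paper we answer both questions, with the local map left free. We characterize the limiting curves completely, and we prove that all of them arise from a single nonlinearity by tuning the frequency. The result is similar in spirit to the flexibility theorem for pressure functions \cite{KQ}. Our constructions use two known ideas: the representation of cellular automata by coupled maps \cite{CA}, and the ``view'' of a node in an anonymous network \cite{views}. The main difficulty is that a continuous local map, started from random initial conditions, puts a positive fraction of the sites at values that represent no state of the automaton. These sites must be controlled, since convergence is required at every site.

\section{The Model}

Each site $i$ of a ring of $L$ sites has two links, pointing to its \emph{inputs} $\xi_i=i-1$ and $\zeta_i=i+1$. Each link is independently kept with probability $q=1-p$ and rewired with probability $p$. A rewired link points to a uniformly chosen site other than $i$ and $i\pm1$, and the two inputs of a site are distinct. The network is then frozen. The states $x_n(i)\in[0,1)$ evolve by
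\begin{equation}
x_{n+1}(i)=(1-\epsilon)f(x_n(i))+\frac{\epsilon}{2}\bigl[f(x_n(\xi_i))+f(x_n(\zeta_i))\bigr]\pmod 1 .
\label{cml}
\end{equation}
The initial states are independent and uniform. Ref.~\cite{JS} takes $f(x)=x+\Omega-\frac{1}{2\pi}\sin2\pi x$ with $0\le\Omega\le\frac1{2\pi}$. We fix any $\epsilon\in(0,1)$ other than $2/3$. This includes the value $\epsilon=1/2$ at which the three behaviors were displayed there.

For a fixed point $x^\star$ of $f$ (mod 1), let $B_L(p)$ be the probability, over networks and initial states, that $x_n(i)\to x^\star$ for all $i$. If $B(p)=\lim_{L\to\infty}B_L(p)$ exists for every $p\in[0,1]$, we call it the \emph{profile} of the fixed point.

Paths and distances follow links from a site to its inputs, unless stated otherwise. Paths and cycles do not repeat sites. The \emph{$R$-ball} of $i$ consists of the $N_R(i)\le3^R$ sites within distance $R$ of $i$. The \emph{upstream set} of $i$ consists of all sites at finite distance. A nonempty set is \emph{closed} if it contains the inputs of all its sites. We write ``w.h.p.'' for ``with probability tending to one as $L\to\infty$''.

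\section{Results}

\subsection{Possible profiles of the basin of attraction}

A function is of \emph{Baire class one} if it is a pointwise limit of continuous functions. All continuous, monotonic and semicontinuous functions are in this class.

\begin{theorem}
There is a continuous function $h$ of period one such that, for every $g:[0,1]\to[0,1]$, the following are equivalent.
\begin{enumerate}
\item[(i)] $g$ is the profile of a fixed point of some Borel measurable local map.
\item[(ii)] $g$ is of Baire class one.
\item[(iii)] For some $\Omega\in(0,\frac1{2\pi})$, the circle map $f(x)=x+\Omega+h(x)$ has a superstable fixed point with profile $g$.
\end{enumerate}
\end{theorem}

For example, given any closed subset of $[0,1]$, there is a frequency at which $B=1$ on this subset and $B=0$ elsewhere. The subset may be a single point, a union of many windows, or a Cantor set.

The function $h$ is only required to be continuous, and $\Omega$ is finely tuned. The next result shows that arbitrary shapes also occur for smooth maps, and that they survive perturbation.

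\begin{theorem}
Let $0<\delta<1$. Take finitely many distinct frequencies $\Omega_j\in[0,1)$ and continuous functions $g_j:[0,1]\to[0,1]$. There are an integer $d$ and a nonempty $C^1$-open set of functions $h$ of period one such that, for each $j$, the map $f(x)=d\,x+\Omega_j+h(x)$ has a linearly stable fixed point with
\[
\limsup_{L\to\infty}\ \sup_{\delta\le p\le1}|B_L(p)-g_j(p)|\le\delta .
\]
In particular, $h$ can be a trigonometric polynomial.
\end{theorem}

In Theorem 1, (iii) trivially implies (i). Also (i) implies (ii). Indeed, the probability of each network is a polynomial in $p$, and the basin on a given network does not depend on $p$, so $B_L$ is a polynomial. It remains to prove that (ii) implies (iii), and to prove Theorem 2. In both cases the sites will infer $p$ from the network around them, so we begin with its geometry.

\subsection{Geometry of the rewired ring}

The methods of this subsection are standard. See Refs.~\cite{cycles} for the counting of cycles and Refs.~\cite{local} for branching approximations of small worlds.

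\begin{lemma}
For each $p\in[0,1]$ there is $\rho>0$ such that w.h.p.\ the network has a unique minimal closed set, the \emph{core}, and it has at least $\rho L$ sites. The core lies in every upstream set.
\end{lemma}

\begin{proof}
For $p=0$ the core is the ring. For $p>0$ let $\rho=(p/16)^2$. At most $\binom La\binom{s-1}{a-1}$ sets of $s\le\rho L$ sites consist of $a$ arcs. For such a set to be closed, its $2a$ outward links must be rewired into it, and its other links must not be rewired out of it. This has probability at most $(2s/L)^{2a}(1-p/2)^{2s-2a}$. So the expected number of closed sets of size $s$ is at most
\[
e^{-ps}\sum_{a\ge1}\frac{(16s^2/L)^a s^{a-1}}{a!\,(a-1)!}
\le\frac{16s^2}{L}e^{-ps+8s\sqrt{s/L}}\le\frac{16s^2}{L}e^{-ps/2}.
\]
The sum over $s$ is $O(1/L)$.

Now reveal the upstream set of $i$, and suppose it has at least $\rho L$ sites. Explore that of $j$ one site at a time. Until the two meet, each new site links into the first set with probability at least $p\rho/2$. The probability that both sets are this large and disjoint is thus exponentially small in $L$. Summing over $i,j$, w.h.p.\ any two closed sets intersect, which proves the lemma.
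\end{proof}

Let $\mu$ and $\nu=-2pq/\mu$ be the roots of $s^2-(1+p)s-2pq=0$, where
\begin{equation}
\mu(p)=\tfrac12\Bigl(1+p+\sqrt{1+10p-7p^2}\Bigr)\ge1+p .
\end{equation}
The function $\mu$ is strictly concave and $\mu'(1)=0$. Hence it is an increasing homeomorphism from $[0,1]$ to $[1,2]$.

\begin{lemma}
The following hold uniformly in $p$.
\begin{enumerate}
\item[(a)] For $3\le\ell<L$ and $L\ge6$, the expected number of $\ell$-cycles is at most $2^{\ell+1}$.
\item[(b)] For fixed $\ell\ge3$, the $\ell$-cycles are w.h.p.\ disjoint. Their number is asymptotically Poisson with mean $\lambda_\ell(p)=(\mu^\ell+\nu^\ell-q^\ell)/\ell$.
\item[(c)] There is an absolute constant $\gamma>0$ such that w.h.p., in the underlying simple undirected graph, every connected subgraph of radius at most $2\gamma\ln L$ has at most one cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Such a cycle has a rewired link, which we take to be its last. There are $L2^\ell$ choices of the first site and of which link to follow at each step. The last link hits the first site with probability at most $1/(L-3)$.

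(b) A cycle consists of runs along the ring joined by rewired links. It is described by a cyclic word in the letters $+$, $-$ (kept links) and $r$ (rewired), in which $r$ occurs and $+$ and $-$ are never adjacent. With $k$ letters $r$, the runs have $L^k(1+o(1))$ placements, each of probability $q^{\ell-k}[2p/(L-3)]^k$. The transfer matrix has rows $(q,0,2p)$, $(0,q,2p)$, $(q,q,2p)$ and eigenvalues $\mu,\nu,q$. Removing the two words without $r$ and dividing by $\ell$ gives the mean $\lambda_\ell$.

A connected union of several distinct cycles has more rewired links than ring segments to place, so its expected count is $O(1/L)$. Disjoint cycles occur independently. The factorial moments therefore tend to the powers of $\lambda_\ell$.

(c) Otherwise a breadth-first tree and two extra edges yield a connected subgraph with $v\le8\gamma\ln L+1$ vertices and $v+1$ edges. There are at most $4^vv^42^{v+1}$ shapes, with each edge marked as kept or rewired. If the kept edges form $k$ segments (counting isolated vertices), there are $k+1$ rewired edges. The segments have at most $(2L)^k$ placements, each of probability at most $[4/(L-4)]^{k+1}$. The expected count is at most $C^v/L$ for an absolute constant $C$, and its sum over $v$ tends to zero for small $\gamma$.
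\end{proof}

Call a site \emph{$R$-typical} if $|N_R(i)^{1/R}-\mu(p)|\le R^{-1/2}$. For $p=0$ we have $N_R\le2R+1$, so every site is $R$-typical when $R$ is large.

\begin{lemma}
Fix $\delta>0$ and $\ell\ge3$. There are numbers $\alpha_R\to0$ such that, uniformly in $p\in[\delta,1]$, a given site fails to be $R$-typical with probability at most $\alpha_R+O(R4^R/L)$. The same bound holds for the event that some site on an $\ell$-cycle fails to be $R$-typical.
\end{lemma}

\begin{proof}
Explore the $R$-ball. Except with probability $O(R4^R/L)$, every rewired link lands more than $2R$ ring steps from all earlier sites. The ball is then a branching process with two types. The root and the sites entered by a rewired link have type 1, and the sites entered by a kept link have type 2. Each link gives a child, except a kept link leading back to the parent. The mean matrix has rows $(2p,2q)$ and $(2p,q)$. Its leading eigenvalue is $\mu$, with right eigenvector $(1,\mu/(\mu+q))$, whose entries lie in $[1/2,1]$.

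Let $Y_t$ be the size of generation $t$ weighted by this vector. Then $Y_t/\mu^t$ is a martingale, and the conditional variance of $Y_{t+1}$ is at most $2Y_t$. Given generation $r$, the variance of $Y_R/\mu^{R-r}$ is thus at most $2Y_r/[\mu(\mu-1)]\le2Y_r/\delta$. So $Y_R\ge\mu^{R-r}Y_r/2$ except with conditional probability $8/(\delta Y_r)$. Every site has a child, and has two with probability at least $\delta$. Hence $Y_r\to\infty$ in probability, uniformly in $p$. Take $r=\lceil\ln R\rceil$, and use Markov's inequality for the upper bound. With probability tending uniformly to one, from a root of either type,
\[
R^{-2}\mu^R\le N_R\le R^2\mu^R .
\]
This gives the first claim.

The expected number of $\ell$-cycles with two runs within $2R$ ring steps is $O(R/L)$. Condition on the presence of any other $\ell$-cycle. Its unused links start at most $\ell$ such trees, and the first site of a run always starts one. The displayed bounds therefore hold at its sites up to factors depending on $\ell$. Now sum over cycles using Lemma 2(a).
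\end{proof}

The same exploration shows, for all $p$, that the $R$-balls of two independent uniformly chosen sites meet with probability $O(R4^R/L)$.

\subsection{One nonlinearity for all profiles}

Write $f=\Omega+F$, and call $y_n(i)=F(x_n(i))$ the \emph{value} of a site. If a site has value $a$ and its inputs have values $b,c$, its next state is the point
\begin{equation}
X_\Omega(a;b,c)=\Omega+(1-\epsilon)a+\frac\epsilon2(b+c)\pmod1 .
\end{equation}
We identify the triples $(a;b,c)$ and $(a;c,b)$. A triple is \emph{proper} if its entries are distinct.

Call a number \emph{fresh} if it lies outside the span, over the field $\mathbb Q(\epsilon)$, of 1 and all frequencies and values chosen earlier. This span is countable, so fresh numbers are dense. If the values are chosen fresh, then $X_\Omega(a;b,c)$ is nonzero and determines $\Omega$ and the total weight of each value. Since $1-\epsilon\ne\epsilon/2$, the point of a proper triple, or of a triple $(a;a,a)$, is shared with no other triple or frequency. We can therefore prescribe the outcomes of these triples independently.

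A \emph{staircase} is a continuous function on $[0,1]$ with $F(0)=0$ and $F(1)=1$ that is constant on finitely many disjoint closed intervals in $(0,1)$, its \emph{steps}, and linear on the remaining \emph{gaps}. It need not be monotonic. The \emph{box} of a gap is the product of the closed gap and its image. Set $t_0=0$ and, for $m\ge1$,
\[
T_m=t_{m-1}+m^2,\quad t_m=T_m+t_{m-1}+2,\quad \eta_m=2^{-m-4}9^{-t_m},\quad R_m=\lceil\ln\ln(m+2)\rceil .
\]
Let $G_1=0,G_2,\ldots$ be Lipschitz functions that are uniformly dense among the continuous functions $[1,3]\to[0,1]$.

We construct staircases $F_m$, finite sets $V_m\subset(0,1)$ containing their step values, and finite sets $O_m$ of frequencies. Two values $u,z$ and a short closed interval $J$ are fixed throughout. Each stage has the following properties.
\begin{enumerate}
\item[(P1)] For $\Omega\in O_m$, the point of every triple from $V_m$ is interior to a step. So $\Phi_\Omega=F_m\circ X_\Omega$ is an automaton rule on $V_m$. On any network, all its values lie in $\{u,z\}$ from time $t_m$ on.
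\item[(P2)] The gaps have total length below $\eta_{m+1}/3$, and each box has height at most $2^{-m}$.
\item[(P3)] Over $J$, every point $(x,y)$ of a step or box has $y=z$ or $|y-z|<\operatorname{dist}(x,O_m+z)^2$.
\end{enumerate}
By (P1) and (P3), $F_m=z$ near $O_m+z$, which will lie inside $J$. By compactness, (P3) survives small changes of the frequencies, and small changes of the staircase away from $O_m+z$.

The idea is that large networks first relax to the value $u$. Stage $m$ then decides whether a network whose core has $m$ sites stays there or moves to $z$.

\emph{Stage 0.} Choose fresh $\Omega_0\in(0,\frac1{2\pi})$, $u$ near $1/4$ and $z$ near $1/2$. Put $O_0=\{\Omega_0\}$, $V_0=\{u,z\}$ and $r_0=z$. Let $F_0$ have a short step of value $z$ around $\Omega_0+z$, and on each side a long step of value $u$. The long steps contain the points of all other triples in their interiors, have total length above $7/8$, and leave gaps as in (P2). Let $J$ be a neighborhood of $\Omega_0+z$ interior to the short step. The rule gives $z$ only for the triple $(z;z,z)$. Thus the value $u$ is permanent and passes from an input to the site. Choose $\tau_0>0$ smaller than the distance of $\Omega_0$ from $0$ and $\frac1{2\pi}$, and of $\Omega_0+z$ from the ends of $J$.

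\emph{Stage $m\ge1$} consists of four operations.

\emph{1. Frequencies.} Surround the points in (P1) of stage $m-1$ by disjoint small intervals interior to the steps. These \emph{windows} have total length below $\eta_m/3$. Choose $\tau_m\le\tau_{m-1}/2$ with $5\tau_m$ below their radii. Replace each frequency by $m$ fresh \emph{daughters} within $\tau_m$ of it, close enough to preserve (P3). They form $O_m$. Attach $G_1,\ldots,G_m$ to the $m$ daughters, and write $G_\Omega$ for the function attached to $\Omega$.

\emph{2. Labels.} By opening narrow gaps, make each window a step and cut the rest of the old steps into \emph{label intervals}. These have length at most $\eta_m$ each and total length above $1-\eta_m$. Give each one a fresh value, its \emph{label}, within $\tau_m$ of its old value and close enough to preserve (P3). The old value is the \emph{base} of the label. Also choose a fresh $r_m$ within $\tau_m$ of $u$, with base $u$. A value in $V_{m-1}$ is its own base. We write $\bar a$ for the base of $a$.

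\emph{3. Views.} Carry out this operation for each $\Omega\in O_m$, with parent $\Omega'$. A \emph{view} of depth 0 is a label. A view of depth $t+1$ is a proper triple $(a;b,c)$ of views of depth $t$, and its base is $\Phi_{\Omega'}(\bar a;\bar b,\bar c)$.

If the sites of a $t$-ball have distinct labels, its center has a view of depth $t$, defined recursively from its own view and those of its inputs. This view lists the inputs of every site within distance $t-1$. Since $T_m\ge m^2$, the view of depth $T_m$ shows whether the upstream set has at most $m^2$ sites, and if so determines it as a labelled network. We say that a view of depth $T_m$ \emph{fires} if it arises in this way and
\begin{itemize}
\item its base is $u$;
\item the upstream set has at most $m^2$ sites and a unique minimal closed set $C$, with $|C|=m$;
\item $U<G_\Omega(\hat\mu)$, where $\hat\mu$ is the median of $N_{R_m}(i)^{1/R_m}$ over $i\in C$, and $U$ is the sum mod 1 of the left ends of the label intervals of $C$.
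\end{itemize}

In order of increasing depth, give each view of depth $1,\ldots,T_m-1$ a fresh value within $\tau_m$ of its base. We identify these views with their values. A view of depth $T_m$ gets the value $r_m$ if it fires, and its base otherwise.

The point of any triple of the values chosen so far lies in the window of its base triple. Once all these values are chosen, insert at the point of each view a very short step with the value of that view. At $\Omega+r_m$ insert a step with value $r_{m-1}$. Make the insertions so narrow that the points of all other triples keep their old values.

These insertions can be made to preserve (P3). The point of a view is known before its value is chosen and is not in $O_m+z$, so we take the value close enough to the base. The points of firing views and the point $\Omega+r_m$ lie in old steps of value $u$, hence outside $J$.

The resulting rule is
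\begin{equation}
\Phi_\Omega(a;b,c)=\Phi_{\Omega'}(\bar a;\bar b,\bar c),
\label{base}
\end{equation}
with two exceptions. A proper triple of views for $\Omega$ of equal depth gives the value of the next view, and $(r_m;r_m,r_m)$ gives $r_{m-1}$. In particular, the rule on $V_{m-1}$ is unchanged.

\emph{4. Fillers.} Choose finitely many fresh \emph{fillers} in $(0,1)$, at least one in every subinterval of length $2^{-m-1}$. Let $V_m$ consist of all values chosen so far. The points of its triples are finite in number and nonzero. Extend the steps into the gaps until all these points are interior to steps and the gaps are as short as (P2) requires. Then subdivide each remaining gap by a monotonic sequence of steps with filler values, so that the boxes have height at most $2^{-m}$. All this takes place within the existing boxes, so (P3) persists.

It remains to check the time bound in (P1). The point of a triple never lies in a filler step, so fillers occur only at time 0. Labels are produced only by triples containing a filler. Hence a view present at time $n\ge1$ has depth at least $n-1$. No view remains at time $T_m+1$, and no $r_m$ remains at time $T_m+2$. From then on the rule of stage $m-1$ applies, which gives (P1).

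The first three operations change the staircase by $O(\tau_{m-1})$ for $m\ge2$, and the fourth by at most the height of a box. So $\|F_m-F_{m-1}\|_\infty=O(2^{-m})$, and $F_m$ converges uniformly to a continuous $F$. We put $h(x)=F(x)-x$, extended periodically.

A \emph{branch} is a sequence $\Omega_0,\Omega_1,\ldots$ of successive daughters. It converges to some $\Omega\in(0,\frac1{2\pi})$. With $x^\star=\Omega+z$, property (P3) gives
\[
|f(x)-x^\star|\le|x-x^\star|^2\qquad(x\in J).
\]
So $x^\star$ is a superstable fixed point.

\subsection{Basin of attraction of the constructed map}

\begin{lemma}
Fix a branch and $p\in[0,1]$. Let $m$ be the size of the core, and let $\hat\mu$ be computed from the core as above. Then $B_L(p)=\mathbb E[G_{\Omega_m}(\hat\mu)]+o(1)$, where the expectation is restricted to the event of Lemma 1.
\end{lemma}

\begin{proof}
We may assume $m\ge\rho L$, and so $L\le m^2$. Let $y^{(k)}_n$ be the values in the system with staircase $F_k$ and frequency $\Omega_k$. All these systems share the network and the initial states.

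Suppose that $k\ge1$, $k\ne m$, and that the sites of the $n$-ball of $i$ start in distinct label intervals of stage $k$. The values on which $y_n^{(k)}(i)$ depends are then true views before time $T_k$. None fires at time $T_k$, because the core has size $m\ne k$. So Eq.~(\ref{base}) and the definition of the base give
\begin{equation}
\overline{y^{(k)}_n(i)}=y^{(k-1)}_n(i),\qquad\text{and}\qquad y^{(k)}_n(i)=y^{(k-1)}_n(i)\ \text{ if }n\ge T_k .
\label{proj}
\end{equation}

Stages $k<m$ may act in an uncontrolled way where labels are missing or repeated. We show that they cannot drive the whole core to $z$. Call $i$ \emph{safe} if $x_0(i)$ lies in a long step of $F_0$ and, for every $k\ge1$, the sites of its $t_k$-ball start in distinct label intervals of stage $k$.

A safe site has $y^{(k)}_{t_k}(i)=u$ for all $k<m$. This is clear for $k=0$. Assume it for $k-1$. The $t_k$-ball starts in steps of $F_{k-1}$, so all values on which $y^{(k-1)}_{t_k}(i)$ depends follow the rule of stage $k-1$. By (P1) they lie in $\{u,z\}$ from time $t_{k-1}$ on, and there $u$ is permanent. So $y^{(k-1)}_{t_k}(i)=u$, and Eq.~(\ref{proj}) completes the induction.

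The $k$th condition for safety fails with probability at most $2\cdot9^{t_k}\eta_k=2^{-k-3}$. Each site is therefore safe with probability at least $3/4$. Pick $M$ core sites independently and uniformly. For fixed $M$ and $K$, their $t_K$-balls are w.h.p.\ disjoint, by the remark after Lemma 3 and the bound $m\ge\rho L$. So the probability that none is safe is at most $4^{-M}+M2^{-K}+o(1)$. Letting $L$, $K$ and $M$ tend to infinity in that order, we find that the core w.h.p.\ contains a safe site.

Also, except with probability $\sum_{k\ge m}2L^2\eta_k\le2^{-m}$, all $L$ sites start in distinct label intervals of every stage $k\ge m$. Assume both events.

In stage $m-1$, all values lie in $\{u,z\}$ at time $t_{m-1}$, and the safe site has value $u$. This site is upstream of every site, so all values equal $u$ from time $T_m$ on. In stage $m$, all views of depth $T_m$ thus have base $u$, and they all show the same core. If $U<G_{\Omega_m}(\hat\mu)$, all sites fire together and pass through $r_m,r_{m-1},\ldots,r_0=z$. Otherwise none fires, and all values remain $u$.

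For $k>m$, Eq.~(\ref{proj}) shows that $y^{(k)}_n$ differs from $y^{(k-1)}_n$ by at most $\tau_k$, and agrees with it for large $n$. So $y^{(k)}_n$ converges as $k\to\infty$, uniformly in $n$, to a sequence with the same final limit $z$ or $u$. For $n\ge1$ the corresponding states stay within $4\tau_{m+1}$ of those of stage $m$. They thus stay inside windows, away from the discontinuity of reduction mod 1. Since $F_k\to F$ uniformly, the limit is the orbit of Eq.~(\ref{cml}). It converges to $x^\star$ exactly when $U<G_{\Omega_m}(\hat\mu)$.

Finally, given the network, the sum mod 1 of the initial states of the core is uniform. It lies within $m\eta_m$ of $U$ on the circle, and $\hat\mu$ depends only on the network. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Let $g$ be of Baire class one. Then so is $\tilde g(s)=g(\mu^{-1}(\min\{s,2\}))$ on $[1,3]$, and hence $\tilde g$ is a pointwise limit of functions from the list $G_1,G_2,\ldots$. Start this sequence with $G_1=0$ and repeat each term often enough. We obtain $H_m\in\{G_1,\ldots,G_m\}$ with $H_m\to\tilde g$ pointwise and with Lipschitz constant at most $R_m^{1/4}$. Choose the branch with $G_{\Omega_m}=H_m$.

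Fix $p$. For large $L$, the radius $R_m$ takes at most two values for $\rho L\le m\le L$. By Lemma 3 and Markov's inequality, w.h.p.\ fewer than $\rho L/2$ sites fail to be typical for these radii. The median thus satisfies $|\hat\mu-\mu(p)|\le R_m^{-1/2}$, so
\[
|H_m(\hat\mu)-H_m(\mu(p))|\le R_m^{-1/4}.
\]
Since $H_m(\mu(p))\to g(p)$, Lemma 4 gives $B_L(p)\to g(p)$.
\end{proof}

\subsection{Robust profiles for smooth maps}

We now prove Theorem 2. Here we use a single finite automaton, in which disorder survives only on short cycles of the network. Replace $g_j$ by $\max\{g_j,\delta/2\}$, so that an error of $\delta/2$ remains available. Choose $\ell\ge3$ with $[(1+\delta)^\ell-2]/\ell\ge\ln(2/\delta)$. Then $\lambda_\ell\ge\ln(2/\delta)$ on $[\delta,1]$, and there are continuous $\pi_j:[1,3]\to[0,1]$ with
\begin{equation}
\exp[-\lambda_\ell(p)\,\pi_j(\mu(p))]=g_j(p)\qquad(\delta\le p\le1).
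\label{target}
\end{equation}
Extend them by a constant beyond 3. The parameters $R,Q,\kappa,S$ below are chosen in that order, independently of $L$ and $p$.

\emph{The automaton.} An initial symbol consists of a \emph{name} $a$ and a \emph{coin} $c$, both in $\{1,\ldots,Q\}$, the set $A=\{a\}$, and a counter equal to zero. There is also a \emph{blank} symbol. A site becomes blank if its triple of symbols is not proper, and a blank site stays blank. Otherwise it keeps its name and, at frequency $\Omega_j$, acts as follows.
\begin{itemize}
\item While its counter is below $R$, it adds to $A$ any sets $A$ held by its inputs, and advances the counter.
\item When its counter equals $R$, it is \emph{active} if $c/Q\le\pi_j(|A|^{1/R})$. It replaces its coin, set and counter by the list of all words of $\ell$ distinct names that begin with $a$. If it is not active, it omits the words whose smallest name is $a$.
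\item Afterwards it keeps a word $a_1a_2\cdots a_\ell$ only if one of its inputs holds $a_2\cdots a_\ell a_1$. It becomes blank when its list is empty.
\end{itemize}

From any configuration the automaton becomes stationary. If some site is then not blank, following the shifts of one of its words leads to a cycle. The length of this cycle is a multiple of $\ell$, it carries only $\ell$ names, and its sites hold the shifts of that word. We call it a \emph{surviving} cycle.

\emph{The map.} Give each symbol a fresh value in $(0,1/2)$. The point of a triple then determines the frequency and the outcome of the rule. Choose finitely many disjoint closed intervals $I_1<I_2<\cdots$ in $(0,1)$, each assigned a symbol, with two properties. First, the $2\tau$-neighborhood of each point lies in an interval assigned its outcome, for some $0<\tau<1/4$. Second, among the other intervals are \emph{starting intervals} of total length above $1-\kappa$, shared equally by the $Q^2$ initial symbols.

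Let $v_k$ be the value of the symbol of $I_k$. Choose positive integers $m_1<m_2<\cdots$ with each $\epsilon m_k/2$ within $\tau/4$ of an integer, and let $d=1+\max m_k$. A number at distance less than $\tau$ from $m_k+v_k$ is \emph{regular}, and represents the symbol of $I_k$. We require of $F(x)=d\,x+h(x)$ on $[0,1]$ that
\begin{enumerate}
\item[(F1)] $F'>0$;
\item[(F2)] $|F-m_k-v_k|<\tau$ and $F'<1$ on $I_k$;
\item[(F3)] $F'>S$ wherever $F$ is not regular.
\end{enumerate}
These conditions are $C^1$-open. For every $S$ they hold for a smooth $F$ that is nearly flat on the $I_k$ and rises steeply between them.

A weighted sum $(1-\epsilon)m_k+\frac\epsilon2(m_{k'}+m_{k''})$ is within $\tau$ of an integer. So three regular values produce a regular value that represents the outcome of the rule. If all sites are blank, they all move into one interval $I$. On $I^L$, Eq.~(\ref{cml}) is a contraction in the maximum norm, with a homogeneous fixed point $x^\star$. A site that is not blank lies outside $I$.

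A site has a \emph{fault} at time 0 if it starts outside the starting intervals. It has a fault at time $n\ge1$ if one of the three values entering its update is not regular. This event depends only on the initial states in its $n$-ball.

\begin{lemma}
If $S$ is large enough, then on every network a given site has a fault at time $n$ with probability at most $\kappa^{n+1}$.
\end{lemma}

\begin{proof}
The case $n=0$ is clear. Add $s\in[0,1)$ to all initial states, mod 1, which preserves their distribution. By (F1), $y_n(i)$ is a piecewise increasing $C^1$ function of $s$ that rises by at most $d$ on each piece. There are at most $2(3d+3)^n$ pieces, since each update combines three functions and reduction mod 1 cuts each piece into at most $d+1$.

An irregular value at time $n\ge1$ requires an irregular entering value. All terms in the chain rule are positive, so (F3) gives $\partial_sy_n(i)\ge S^{n+1}w^n$ wherever $y_n(i)$ is irregular, with $w=\min\{1-\epsilon,\epsilon/2\}$. The set of such $s$ has measure at most
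\[
\frac{2d}{S}\Bigl(\frac{3d+3}{Sw}\Bigr)^n .
\]
Average over the initial states, sum over the three entering values, and take $S$ large.
\end{proof}

By the Borel--Cantelli lemma, there are almost surely finitely many faults. So the system eventually follows the automaton, and it converges to $x^\star$ exactly when there is no surviving cycle. Faults can alter names, however, and we must show that they do not create long surviving cycles. Call a path \emph{suspect} if its sites that never have a fault start with at most $\ell$ different names. Every path in a surviving cycle is suspect.

\begin{lemma}
Let $\theta>0$. If $Q$ is large and $\kappa$ is small, then on any network satisfying Lemma 2(c), a given path of $t$ sites with $4\ell\le t\le\gamma\ln L$ is suspect with probability at most $\theta^t$.
\end{lemma}

\begin{proof}
The probability that some $\lceil t/2\rceil$ of its sites lie in starting intervals and use at most $\ell$ names is at most $2^tQ^\ell(\ell/Q)^{t/2}\le(2\ell Q^{-1/4})^t$. A fault on the path after time $t$ has probability at most $t\kappa^t$. The remaining possibility is that at least $t/2$ sites $i$ have faults at times $n_i\le t$.

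The path and all walks of length at most $t$ from it form an undirected graph with at most one cycle. Deleting an edge of that cycle leaves a tree and cuts the path into at most two pieces. Any ball of the graph is covered by three balls of the tree with the same radius. So at most $6(4n+1)\le24(n+1)$ sites of the path lie within undirected distance $2n$ of a given site.

Select a faulty site with the largest $n_i$, discard the faulty sites $i'$ whose $n_{i'}$-balls meet its $n_i$-ball, and repeat. The selected sites have disjoint balls and satisfy $\sum(n_i+1)\ge t/48$. Faults with disjoint balls are independent. By Lemma 5, the sum of the probabilities of all such selections is at most
\[
\kappa^{t/96}\Bigl(1+\sum_{n\ge0}\kappa^{(n+1)/2}\Bigr)^t\le(2\kappa^{1/96})^t
\]
for $\kappa\le1/4$. Adding the three bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Let $t_*=\lfloor\gamma\ln L\rfloor$. There are at most $L2^{t_*}$ paths of $t_*$ sites. By Lemmas 2 and 6, a surviving cycle of length at least $4\ell$ exists with probability at most
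\[
\sum_{t\ge4\ell}2^{t+1}\theta^t+L(2\theta)^{t_*}+o(1).
\]
For small $\theta$ the second term tends to zero and the first is as small as we wish.

The expected number of cycles with lengths from 3 to $4\ell$ is bounded independently of $L$ and $p$. So for given $R$, large $Q$ and small $\kappa$, with probability as close to one as we wish, the sites within distance $R$ of these cycles have distinct names and no faults. On this event, a surviving cycle of length below $4\ell$ has length $\ell$, and each site of an $\ell$-cycle finds $|A|=N_R(i)$. As long as the sites of such a cycle are not blank, their triples are proper. Hence an $\ell$-cycle survives exactly when its site with the smallest name is active.

The $\ell$-cycles are w.h.p.\ disjoint, and the coins are independent of the names and of each other. By Lemma 3, for large $R$ and $Q$ each activation probability is close to $\pi_j(\mu(p))$, outside an event of small probability. Let $Z$ be the number of $\ell$-cycles. For large $L$, uniformly in $p\in[\delta,1]$, we can thus make $B_L(p)$ differ by less than $\delta/4$ from $\mathbb E[(1-\pi_j(\mu(p)))^Z]$. By Lemma 2(b) and Eq.~(\ref{target}), this expectation tends uniformly to $g_j(p)$.
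\end{proof}

\subsection{A finite-size effect for the sine circle map}

Lastly, we show why large networks need a separate treatment. For $\Omega=0$, $\epsilon=1/2$ and $L=200$, Ref.~\cite{JS} reports a basin that grows with $p$ and is global for $p>0.6$. This growth disappears as $L\to\infty$, because fronts become pinned on unrewired segments. Pinning of this kind is familiar in bistable lattices \cite{Keener}.

\begin{proposition}
For $f(x)=x-\frac1{2\pi}\sin2\pi x$, $\epsilon=1/2$ and $x^\star=0$, there is $c>0$ such that $B_L(p)\le\exp(-c\,q^{14}\lfloor L/8\rfloor)$. Hence $B_L(p)\to0$ for every $p<1$.
\end{proposition}

\begin{proof}
The map $f$ is increasing and sends $[0,1)$ to itself. It satisfies $f(1-x)=1-f(x)$, and
\[
f(0.24)>0.08,\qquad f(2/3)>0.8,\qquad f(7/8)>0.987 .
\]
Take eight consecutive sites whose 14 internal links are kept. The lower bounds $(0.24,\frac23,\frac78,\frac23,0.24)$ on sites 1 to 5 are preserved by Eq.~(\ref{cml}), whatever the other states are, because
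\[
\frac{0.08}2+\frac{0.8}4=0.24,\qquad\frac{0.8}2+\frac{0.08+0.987}4>\frac23,\qquad\frac{0.987+0.8}2>\frac78 .
\]
By symmetry, the same lower bounds on $1-x$ at sites 4 to 8 are preserved. Both sets of bounds hold initially with some probability $c>0$, and then site 4 stays in $[2/3,0.76]$ forever. The $\lfloor L/8\rfloor$ disjoint blocks of eight sites give independent trials.
\end{proof}

\section{Conclusions}

We have determined how the basin of the spatiotemporal fixed point of a large rewired ring of coupled maps can depend on the fraction of random links. The possible profiles are exactly the functions of Baire class one with values in $[0,1]$. A single continuous circle map of degree one displays all of them as its frequency is varied. Arbitrary continuous shapes also occur, approximately and robustly, for analytic circle maps. The non-universality observed by Jabeen and Sinha is therefore as complete as it can be. Any further general law relating this basin to $p$ must rest on assumptions about the local map that go beyond continuity and stability of the fixed point.

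Our maps are built for the purpose. We have not determined the profiles of the sine circle map at $\Omega>0$, nor treated $\epsilon=2/3$ or $\epsilon=1$. The smooth maps of Theorem 2 have large degree, and it remains open whether that theorem holds with $d=1$.

\end{document}
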